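\documentclass[12pt,a4paper]{amsart}
\usepackage{a4wide,amssymb}

\title[K3 surfaces in twistor spaces]{The K3 surfaces in twistor spaces over connected sums of complex projective planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\wt#1{\widetilde{#1}}
\def\wh#1{\widehat{#1}}
\def\wl#1{\overline{#1}}
\def\C{\mathbb C}\def\P{\mathbb P}\def\Q{\mathbb Q}\def\R{\mathbb R}
\def\Z{\mathbb Z}\def\F{\mathbb F}
\def\co{\mathcal O}\def\cz{\mathcal Z}\def\cw{\mathcal W}\def\cp{\mathcal P}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rk}{rk}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
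\newtheorem*{notation}{Notational convention}

\begin{document}

\begin{abstract}
A twistor space over the connected sum of $n$ complex projective planes can
contain a real K3 surface if and only if $n\le 9$. For $n\ge5$ we determine
which K3 surfaces occur, apart from two explicit exceptional cases: the only
obstruction lies in the Picard lattice. The twistor spaces are obtained from
$\P^3$ by blowing up points and making conifold transitions. The versal
deformation of the resulting pair is the period domain of the surface.
\end{abstract}

\maketitle

\section*{Introduction}

A self-dual conformal structure on a four-manifold $M$ is encoded in its twistor
space $Z$, a complex threefold with a fixed point free real structure $\sigma$,
fibred over $M$ by real rational curves \cite{ahs}. We take $M=n\P^2$, the
connected sum of $n$ complex projective planes. Most of what is known about these
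threefolds has been learnt from the surfaces they contain.

The anticanonical bundle of $Z$ has a natural square root $F$. The members of
$|F|$ are called fundamental divisors, and the real irreducible ones are smooth
rational surfaces \cite{pp}. For $n\le4$ and positive scalar curvature the system
$|F|$ is never empty. It underlies Honda's structure theorem for Moishezon twistor
spaces \cite{ho23} and the work of Honda and Kreu\ss ler on the algebraic
dimension \cite{hk}. Kreu\ss ler and Stevens \cite{ks} found an explicit versal
deformation for $n=3$ by deforming the twistor space together with a reducible
fundamental divisor.

For $n\ge5$ fundamental divisors need not exist, and one wants to know what can
take their place. The next candidates are anticanonical divisors. Honda
\cite{ho15} found twistor spaces over $5\P^2$ with an anticanonical pencil of
surfaces birational to K3 surfaces, and he remarked that they do not seem to
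generalise directly to $n>5$. We shall see that for $n\ge6$ there are no further
smooth candidates: a smooth real surface in $Z$ is a fundamental divisor or an
anticanonical K3 surface (Proposition \ref{prop:smooth}). This paper determines
for which $n$ the second case occurs, and with which K3 surfaces.

There is a necessary condition. Let $Y$ be a K3 surface with an anti-holomorphic
involution $\sigma$ without fixed points. The conjugate of a class
$x\in H^2(Y,\Z)$ is $\bar x=-\sigma^*x$. An \emph{$n$-frame} on $Y$ consists of
classes $F,e_1,\dots,e_n\in\Pic Y$ with
\begin{equation}\label{frame}
\begin{gathered}
\wl F=F,\qquad \bar e_i=-e_i,\qquad F^2=16-4n,\qquad e_i\cdot e_j=-4\delta_{ij},\\
F+e_1+\dots+e_n\in 2\Pic Y\;.
\end{gathered}
\end{equation}
If $Y$ lies in a twistor space over $n\P^2$, then the bundle $F$ and the standard
basis of $H^2(n\P^2,\Z)$ restrict to an $n$-frame. We normalise the holomorphic
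two-form $\Omega$ by $\sigma^*\Omega=\wl\Omega$, and call $Y$ \emph{exceptional}
if the class of $\operatorname{Im}\Omega$ is a multiple of an integral class.
This says that the group $\{x\in\Pic Y\mid \bar x=x\}$ has the largest possible
rank, which is $11$.

\begin{theorem*}
Let $n\ge5$.
\begin{enumerate}
\item[(a)] There is a twistor space over $n\P^2$ containing a real K3 surface if
and only if $n\le9$.
\item[(b)] Let $Y$ be a non-exceptional real K3 surface without real points. For
$n\ne8$, it is a real surface in some twistor space $Z$ over $n\P^2$ if and only
if it has an $n$-frame. For $n=8$ a frame is necessary, and a frame with
$F\notin2\Pic Y$ is sufficient.
\item[(c)] The twistor space in {\rm(b)} can be chosen such that the versal
deformation of $(Z,Y)$ is smooth of dimension $19-n$, and is identified by the
period map with the space of those deformations of $Y$ in which the frame stays
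of type $(1,1)$. Its real fibres are twistor spaces. Those whose K3 surface is
again isomorphic to $Y$ are dense in a real submanifold of dimension $10$.
\end{enumerate}
\end{theorem*}

For $n\ge6$ the general twistor space in these families has algebraic dimension
zero, and its K3 surface is the only surface it contains (Example
\ref{ex:general}).

The construction rests on a description of the connected sum with $\P^2$ as a
conifold transition. Blow up two conjugate points of a twistor space over $M$. The
twistor line through them can then be contracted to a node. The real smoothings of
this node without real points are twistor spaces over $M\#\P^2$ (Theorem
\ref{thm:conifold}). We deduce this from the gluing theorem of Donaldson and
Friedman \cite{df} by a flop in the total space, similar to the one used in
\cite{ks}. Divisors have been carried through the Donaldson--Friedman construction
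before, starting with Kim and Pontecorvo \cite{kp}; there they degenerate together
with the threefold. In the nodal model they do not. If the two points are double
points of an anticanonical surface, then its strict transform misses the node, and
the smoothing parameter is measured by one of its periods.

We start with a quartic in $\P^3$, the twistor space of $S^4$, and use up its
double points one conjugate pair at a time. For $n=9$ the quartic has
singularities $2E_8+2A_1$. This realises an open set of periods. For $n\ge5$ the
class $F$ has negative square, and by Ratner's theorem every non-exceptional
period can be moved into that open set by a change of marking. The use of Ratner's
theorem on period domains is due to Verbitsky \cite{ve}. The comparison between
deformations of a pair and of its K3 surface follows Beauville's argument for Fano
threefolds \cite{be}.

We do not decide whether the exceptional surfaces occur, nor what happens for
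$n=8$ if $F$ is divisible by $2$. Nor do we settle the questions about algebraic
dimension two, or about Moishezon twistor spaces without fundamental divisors.

Section \ref{sec:nodal} treats the conifold transition and Section \ref{sec:def}
the deformations of pairs. The lattice theory is collected in Section
\ref{sec:k3}, and the theorem is proved in Section \ref{sec:family}. The last
section discusses other smooth surfaces and gives examples.

\begin{notation}
Twistor spaces are compact, and $0\P^2=S^4$. If $Y$ is a surface with rational
double points, then $\wt Y$ is its minimal resolution. Root lattices are negative
definite, and a root is a vector of square $-2$.
\end{notation}

\section{Nodal twistor spaces}\label{sec:nodal}

We recall some standard facts \cite{h1,es}. A twistor line $L$ has normal bundle
$\co(1)\oplus\co(1)$, and $F\cdot L=2$. Let $Z$ be a twistor space over $n\P^2$,
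and let $e_1,\dots,e_n\in H^2(Z,\Z)$ be the pull-backs of the standard basis. Then
$H^i(\co_Z)=0$ for $i>0$, so $\Pic Z=H^2(Z,\Z)$. The classes $F,e_1,\dots,e_n$
form a rational basis, with $\wl F=F$ and $\bar e_i=-e_i$. The class $F+\sum e_i$
is divisible by $2$, and
\begin{equation}\label{numbers}
F^3=8-2n,\qquad F^2e_i=0,\qquad Fe_ie_j=-2\delta_{ij},\qquad c_2(Z)F=12\;.
\end{equation}
For $n\ge1$ every real divisor is linearly equivalent to an integral multiple
of~$F$.

Now let $Z$ be a twistor space over any $M$, let $z\in Z$, and let $L$ be the
twistor line through $z$ and $\bar z=\sigma(z)$. Let $\wh Z$ be the blow-up of $Z$
in these two points, with exceptional planes $E$ and $\wl E$. The strict transform
$\wh L$ has normal bundle $\co(-1)\oplus\co(-1)$. It can be contracted to an
ordinary double point $p$ by a map $\pi\colon\wh Z\to Z_0$.

\begin{defn}
The space $Z_0$, with its induced real structure, is the \emph{nodal twistor
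space} associated to $(Z,z)$.
\end{defn}

The node is the only real point of $Z_0$. Let $\cz\to B$ be a deformation of
$Z_0$ over a smooth germ, with real structure. By the Morse lemma with parameters
there are real coordinates in which $\cz$ is given near $p$ by
\begin{equation}\label{node}
x_1^2+x_2^2+x_3^2+x_4^2+t(b)=0\;,
\end{equation}
where $t$ is a real holomorphic function on $B$.

\begin{theorem}\label{thm:conifold}
Suppose that $dt\ne0$. For every real $b$ near $0$ with $t(b)>0$ the fibre $Z_b$
is a twistor space over $M\#\P^2$.
\end{theorem}

We reduce this to the following result.

\begin{theorem}[Donaldson--Friedman {\cite[Theorem 4.1]{df}}]\label{thm:df}
Let $\wt Z_1$, $\wt Z_2$ be the blow-ups along a twistor line of twistor spaces
over $M_1$, $M_2$. Glue their exceptional quadrics by a real isomorphism which
interchanges the rulings. Consider a deformation of $\wt Z_1\cup\wt Z_2$ over
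$(\C^m,0)$ with real structure and smooth total space, which near the double locus
has the form $(z_1,\dots,z_{m+3})\mapsto(z_1z_2,z_5,\dots,z_{m+3})$. Then the
fibres over small real $s$ with $s_1\neq0$ are twistor spaces over $M_1\#M_2$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:conifold}]
Make the base change $t=s^2$, and let $\Delta$ be the divisor $s=0$ in the new
base. Blowing up the locus $x=s=0$ gives a smooth total space $\cw$. Its fibres
over $\Delta$ have normal crossings. The central one is $V\cup Q$, where $V$ is
the blow-up of $\wh Z$ along $\wh L$ and $Q\subset\P^4$ is the quadric
$\sum x_i^2+s^2=0$. The components meet in the quadric surface
$\Sigma=Q\cap\{s=0\}$.

Let $\wt Z$ be the blow-up of $Z$ along $L$. Then $V$ is also the blow-up of
$\wt Z$ along the fibres $f$, $\bar f$ over $z$, $\bar z$, and $\Sigma$ is
identified with the exceptional quadric of $\wt Z$. The exceptional divisor
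$P\subset V$ over $f$ is a Hirzebruch surface $\F_1$. It meets $\Sigma$
transversally in its negative section $f$. Its normal bundle has degree $-1$ on
the lines of the ruling, so it has no cohomology. By Kodaira's stability theorem
\cite{ko}, $P$ extends uniquely to a smooth family $\cp$ of such surfaces over
$\Delta$.

The submanifold $\cp$ has codimension two in $\cw$. A line of the ruling meets $Q$
once, so the normal bundle of the component containing it has degree $-1$ on it.
Hence $N_{\cp/\cw}$ restricts to $\co(-1)\oplus\co(-1)$ on each line. Blow up
$\cp$. The exceptional divisor is a $\P^1\times\P^1$-bundle over the family of
curves $f$, with normal bundle $\co(-1,-1)$ on the fibres. By the criterion of
Fujiki and Nakano \cite{fn} it can be contracted in the other direction. We do the
same with $\wl\cp$.

This flop respects the real structure, and does not change the fibres outside
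$\Delta$. The total space remains smooth. The component $V$ is blown down to
$\wt Z$, and $Q$ is replaced by its blow-up $Q^+$ along the skew lines $f$ and
$\bar f$. The intersection of the two new components is a generically reduced
Cartier divisor on each, supported on $\Sigma$. So they meet transversally along
$\Sigma$. The same holds over all of $\Delta$, and the family has the local form
required in Theorem \ref{thm:df}.

It remains to identify $Q^+$. We can choose coordinates such that
\[
Q\colon u_1v_1+u_2v_2+s^2=0,\qquad f\colon v_1=v_2=s=0,\qquad
\bar f\colon u_1=u_2=s=0\;,
\]
with real structure $(u,v,s)\mapsto(\bar v,\bar u,\bar s)$. The projections
$(u_1:u_2:s)$ and $(v_1:v_2:s)$ from the two lines map $Q$ birationally onto the
flag manifold
\[
\F=\{u_1v_1+u_2v_2+u_3v_3=0\}\subset\P^2\times\P^2\;.
\]
With its real structure $(u,v)\mapsto(\bar v,\bar u)$ this is the twistor space of
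$\P^2$. The inverse map is $(u_1v_3:u_2v_3:v_1u_3:v_2u_3:u_3v_3)$, and its base
scheme is the twistor line $\ell\colon u_3=v_3=0$. The closure of the graph is
therefore both $Q^+$ and the blow-up of $\F$ along $\ell$; this is a classical
isomorphism of Fano threefolds \cite{mm}. The exceptional divisor over $\ell$ is
$\Sigma$. The fibres of $\Sigma\to\ell$ are the lines joining $f$ to $\bar f$,
whereas $f$ itself is a fibre of $\Sigma\to L$. Thus the rulings are interchanged,
and Theorem \ref{thm:df} applies.
\end{proof}

\section{Infinitesimal deformations}\label{sec:def}

Let $Z$ be a compact complex threefold with at most ordinary double points. Let
$Y$ be an anticanonical divisor in its smooth locus with at most rational double
points, such that $\wt Y$ is a K3 surface. We write $\Omega_Z^1$ for the sheaf of
K\"ahler differentials, and $\Lambda\subset H^2(\wt Y,\Z)$ for the image of
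$\Pic Z$. Since Chern classes in $H^1(\Omega^1_{\wt Y})$ of bundles from $Z$ come
from $H^1(\Omega_Z^1)$, we always have $\rk\Lambda\le h^1(\Omega^1_Z)$.

\begin{defn}
The pair $(Z,Y)$ is \emph{good} if
\[
H^1(\co_Z)=H^2(\co_Z)=0,\qquad H^2(\Omega^1_Z)=H^3(\Omega^1_Z)=0,\qquad
\rk\Lambda=h^1(\Omega^1_Z)\;.
\]
\end{defn}

A quartic with rational double points in $\P^3$ gives a good pair.

\begin{lemma}\label{lem:good}
Each of the following operations transforms a good pair into a good pair:
\begin{enumerate}
\item[(i)] blowing up a singular point of $Y$, with $Y$ replaced by its strict
transform;
\item[(ii)] contracting a smooth rational curve with normal bundle
$\co(-1)\oplus\co(-1)$ in the smooth locus, if the curve is disjoint from $Y$ and
some line bundle has non-zero degree on it;
\item[(iii)] a small deformation.
\end{enumerate}
The rank of $\Lambda$ changes by $+1$, $-1$ and $0$, respectively.
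\end{lemma}

\begin{proof}
The first two operations do not change $H^i(\co)$. In (i) the point has
multiplicity two on $Y$. So the strict transform is anticanonical, and it has
rational double points and the same minimal resolution. The blow-up raises
$h^1(\Omega^1)$ by one and leaves the other $h^i(\Omega^1)$ unchanged. The
exceptional plane restricts on $\wt Y$ to the fundamental cycle of the
singularity, a root orthogonal to $\Lambda$. Hence $\rk\Lambda$ also goes up by
one.

In (ii) let $\pi\colon Z\to Z_0$ be the contraction. Then
$\pi_*\Omega^1_Z=\Omega^1_{Z_0}$, and $R^1\pi_*\Omega^1_Z\cong\C$ by restriction
to the curve \cite{fr}. The Leray sequence gives
\[
0\to H^1(\Omega^1_{Z_0})\to H^1(\Omega^1_Z)\to\C\to H^2(\Omega^1_{Z_0})\to
H^2(\Omega^1_Z)=0
\]
and $H^3(\Omega^1_{Z_0})=0$. The map to $\C$ is surjective by assumption. So
$H^2(\Omega^1_{Z_0})=0$, and $h^1$ drops by one. Line bundles of degree zero on
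the curve descend, so $\rk\Lambda$ drops by at most one, hence by exactly one.

In (iii) the fibres are reduced with hypersurface singularities, so the relative
differentials are flat and the $h^i(\Omega^1)$ are upper semicontinuous. All line
bundles extend because $H^2(\co_Z)=0$. Thus $\rk\Lambda$ cannot drop.
\end{proof}

By the local Torelli theorem, $\Def(\wt Y)$ is a germ of the period domain. For a
sublattice $\Lambda'\subset\Pic\wt Y$ let $D(\Lambda')\subset\Def(\wt Y)$ be the
locus $\Omega\cdot\Lambda'=0$. It is smooth of dimension $20-\rk\Lambda'$. By Burns
and Wahl \cite{bw}, $\Def(Y)$ is smooth of dimension $20$, and blowing down
defines a finite surjective map $\Def(\wt Y)\to\Def(Y)$, over which the universal
family of $\wt Y$ is a simultaneous minimal resolution.

\begin{proposition}\label{prop:versal}
A good pair $(Z,Y)$ has a universal deformation. Its base is smooth, and embeds in
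$\Def(Y)$ as the image of $D(\Lambda)$. In particular, there is a deformation of
$(Z,Y)$ over $D(\Lambda)$ which induces the given deformation of $Y$, and it is
universal if $Y$ is smooth. A real structure on $(Z,Y)$ extends to this family.
\end{proposition}

\begin{proof}
Let $T^i$ be the tangent cohomology of the embedding $Y\to Z$, see \cite{pa,ran}.
As the ideal sheaf of $Y$ is $\omega_Z$, there is an exact sequence
\[
\cdots\to\Ext^i(\Omega^1_Z,\omega_Z)\to T^i\to T^i_Y\to
\Ext^{i+1}(\Omega^1_Z,\omega_Z)\to\cdots\;.
\]
Put $\rho=\rk\Lambda$. By Serre duality
$\Ext^i(\Omega^1_Z,\omega_Z)=H^{3-i}(\Omega^1_Z)^*$. This vanishes for $i=0,1$
and has dimension $\rho$ for $i=2$. Furthermore $T^0_Y=0$ and
$T^2_Y=H^0(\Omega^1_Y)^*=0$, while $T^1_Y=H^1(\Omega^1_Y)^*$ has dimension $20$.
Therefore
\[
T^0=0,\qquad T^1\subset T^1_Y,\qquad \dim T^1-\dim T^2=20-\rho\;.
\]
Every line bundle on $Z$ extends to every small deformation of $Z$. Hence $T^1$
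annihilates the Chern classes of these bundles in $H^1(\Omega^1_Y)$. They span a
space of dimension at least $\rho$, so $\dim T^1\le20-\rho$ and $T^2=0$.

Thus the base is smooth of dimension $20-\rho$ and embeds in $\Def(Y)$. It lies in
the image of $D(\Lambda)$, which is irreducible of the same dimension, so the two
coincide. The deformation is universal because $T^0=0$. So are those of $Y$ and
$\wt Y$, and a real structure extends compatibly to all three.
\end{proof}

We apply this to a nodal twistor space. Let $(Z,Y)$ be a good pair, with $Z$ a
twistor space and $Y$ real. Let $z$ be a singular point of $Y$, and suppose that
the twistor line $L$ through $z$ does not lie in $Y$. The strict transform
$Y_0\subset\wh Z$ satisfies $Y_0\cdot\wh L=4-2-2=0$, so it is disjoint from
$\wh L$. As $E\cdot\wh L=1$, Lemma \ref{lem:good} shows that $(Z_0,Y_0)$ is good.
Let $\Lambda_0$ be its lattice; the class of $E$ is not in $\Lambda_0\otimes\Q$.
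Let $R_0$ be the lattice spanned by the exceptional curves of $\wt Y\to Y_0$. Over
$D(\Lambda_0+R_0)$ we get a deformation of $(Z_0,Y_0)$ which keeps the
singularities of $Y_0$. Let $t$ be the function on this base defined
by~\eqref{node}.

\begin{lemma}\label{lem:dt}
At the origin of $D(\Lambda_0+R_0)$, the differentials of $t$ and of the period
$\Omega\cdot E$ are non-zero and proportional.
\end{lemma}

\begin{proof}
Both $E$ and $\Lambda_0$ are orthogonal to the definite lattice $R_0$. So $E$ is
not in $(\Lambda_0+R_0)\otimes\Q$, and $d(\Omega\cdot E)\ne0$. A tangent vector
with $dt=0$ gives a first order deformation which is trivial near the node. Since
$\pi_*\Theta_{\wh Z}=\Theta_{Z_0}$, it lifts to $\wh Z$. The bundle $\co(E)$
extends to the lifted deformation, because $H^2(\co_{\wh Z})=0$. Therefore
$\ker dt\subset\ker d(\Omega\cdot E)$, and the lemma follows.
\end{proof}

\section{Real K3 surfaces}\label{sec:k3}

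\begin{proposition}\label{prop:nec}
Let $Y$ be a real K3 surface in a twistor space over $n\P^2$, with $n\ge5$. Then
$Y$ is anticanonical, it has an $n$-frame, and $n\le9$. More generally, a real K3
surface without real points can have an $n$-frame only if $n\le9$.
\end{proposition}

\begin{proof}
If $Y\in|mF|$, then $0=K_Y^2=m(m-2)^2(8-2n)$, so $m=2$. Now \eqref{numbers} gives
\eqref{frame}. The involution $\sigma$ is free and preserves the orientation of
$Y$. The quotient has Euler number $12$, signature $-8$ and $b_1=0$. So the
$\sigma$-invariant part of $H^2(Y)$ has signature $(1,9)$. The $e_i$ span a
negative definite subspace of it.
\end{proof}

Let $U$ be the hyperbolic plane and $N=U\oplus E_8$. We write the K3 lattice and
an involution on it as
\[
\mathbb L=U\oplus N\oplus N,\qquad \iota(u,x,y)=(-u,y,x)\;.
\]
The invariant lattice $\mathbb L^+$ is isomorphic to $N(2)$. The anti-invariant
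lattice $\mathbb L^-\cong U\oplus N(2)$ has signature $(2,10)$. By Nikulin's
classification \cite[\S3.10]{ni}, an anti-holomorphic involution of a K3 surface
is free if and only if $\sigma^*=\iota$ for some marking. We only use such
markings. The period is then $\Omega=\Omega_++i\Omega_-$, with
$\Omega_\pm\in\mathbb L^\pm\otimes\R$ and $\Omega_+^2=\Omega_-^2>0$.

We use the Torelli theorem and the surjectivity of the period map in their
K\"ahler form \cite[Ch.~VIII]{bhpv}: marked K3 surfaces with a K\"ahler class
correspond bijectively to pairs $([\Omega],\kappa)$ with $\kappa\cdot\Omega=0$ and
$\kappa^2>0$, such that no root is orthogonal to both $\Omega$ and $\kappa$. If
$\iota\Omega=\wl\Omega$ and $\iota\kappa=-\kappa$, then comparison with the
conjugate surface shows that $\iota$ is induced by an anti-holomorphic involution.

\begin{lemma}\label{lem:torelli}
Two marked real K3 surfaces with the same period are isomorphic as real surfaces.
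\end{lemma}

\begin{proof}
After changing one marking by a sign, the two K\"ahler cones are chambers of the
same positive cone. Both are invariant under $-\iota$. So the unique element of
the Weyl group which maps one to the other commutes with $\iota$. By the Torelli
theorem it is induced by an isomorphism, and this commutes with the real
structures.
\end{proof}

Let $\wt\Gamma$ be the group of isometries of $\mathbb L$ which are the identity
on $\mathbb L^+$. It is the group of isometries of $\mathbb L^-$ which act
trivially on its discriminant group. In a frame we have $e_i=(0,r_i,r_i)$ for
mutually orthogonal roots $r_i\in N$. Moreover $F=(2u,x,-x)$ with
$x\equiv\sum r_i$ modulo $2N$. The class $F$ is divisible by $2$ if and only if
$\sum r_i\in2N$. In that case $(\frac12\sum r_i)^2=-n/2$ is even, so for
$5\le n\le9$ it can happen only if $n=8$.

\begin{lemma}\label{lem:transitive}
Let $5\le n\le9$, and fix a non-zero class in $N/2N$. The group $\wt\Gamma$ is
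transitive on the vectors $(2u,x,-x)$ of square $16-4n$ with $x$ in this class.
\end{lemma}

\begin{proof}
Write $u=(a,b)$, with $u^2=2ab$. The condition on the square is
\begin{equation}\label{norm}
4ab+x^2=8-2n\;.
\end{equation}
The group $\wt\Gamma$ contains the interchange of $a$ and $b$. For $y\in N$ it
also contains the Eichler transvection $T_y$, which acts on our vectors by
\[
(a,b;x)\longmapsto(a-x\cdot y-b\,y^2,\;b;\;x+2by)\;.
\]
A prime which divides both $x$ and $b$ is odd and divides $8-2n$. There is at most
one such prime, and its square does not divide $8-2n$. So it does not divide $a$.
After interchanging $a$ and $b$ if necessary, no prime divides both $x$ and $2b$.

Next we make $x$ primitive with $x^2<0$. This is automatic if $b=0$. Otherwise
$x+2bN$ contains a primitive vector $x_0$. Take an integral linear form with value
$1$ on $x_0$, and a vector $y$ of negative square in its kernel. Then $x_0+2bky$
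has the required properties for large $k$.

The primitive vectors of given negative square in $N$ form a single orbit under
$O(N)$ \cite[Theorem 1.14.4]{ni}. So $x$ is equivalent to a vector $(1,-k)\in U$,
and there is an isotropic $y$ with $x\cdot y=1$. The transvection $T_{(a-1)y}$
makes $a=1$, and after an interchange $b=1$. Now the $T_y$ move $x$ to any
prescribed vector in its class modulo $2N$, and $a$ is determined by \eqref{norm}.
\end{proof}

\begin{lemma}\label{lem:dense}
Let $F\in\mathbb L^-$ with $F^2<0$, and let $\Gamma\subset\wt\Gamma$ be its
stabiliser. Let $v\in\mathbb L^-\otimes\R$ be orthogonal to $F$, with $v^2>0$. If
$v$ is not a multiple of an integral vector, then $\Gamma v$ is dense in the
ten-dimensional quadric
$\{v'\in\mathbb L^-\otimes\R\mid v'\cdot F=0,\ v'^2=v^2\}$.
\end{lemma}

\begin{proof}
The orthogonal complement of $F$ has signature $(2,9)$. The quadric is $G/G_v$
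with $G=SO^\circ(2,9)$ and $G_v=SO^\circ(1,9)$. After passing to a subgroup of
finite index, $\Gamma$ is an arithmetic lattice in $G$. The group $G_v$ is
generated by unipotent one-parameter subgroups. Ratner's theorem \cite{ra} says
that the closure of $\Gamma G_v$ is $\Gamma G'$, for a connected closed subgroup
$G'\supset G_v$ in which $\Gamma\cap G'$ is a lattice. The quotient of the Lie
algebras of $G$ and $G_v$ is an irreducible $G_v$-module, so $G'=G$ or $G'=G_v$.
In the second case $\Gamma\cap G_v$ is Zariski dense in $G_v$ by Borel's density
theorem. Its fixed line $\R v$ is then rational, contrary to the assumption.
\end{proof}

\section{A versal family for $n\le9$}\label{sec:family}

Fix mutually orthogonal roots $r_1,\dots,r_n\in N$, and a vector $w\in N\otimes\R$
with $w^2>0$ which is orthogonal to all of them. Such data exist for every
$n\le9$, because $E_8\oplus A_1\subset N$ contains nine orthogonal roots. Let $R$
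be the primitive closure of the span of the $r_i$, and put $h=(1,2)\in U$. We
define
\begin{gather*}
H=(h,0,0),\qquad E_i=(0,r_i,0),\qquad \wl E_i=(0,0,-r_i),\\
e_i=E_i-\wl E_i,\qquad F_k=2H-\sum_{i\le k}(E_i+\wl E_i)\;.
\end{gather*}
Then $H^2=4$ and $F_k^2=16-4k$.

Let $\Phi_k$ be the system of roots of $R$ orthogonal to $r_1,\dots,r_k$; so
$\Phi_n$ is empty. Put $y_0=-\sum\varepsilon^ir_i$ with $\varepsilon>0$ small, and
call a root $r$ positive if $y_0\cdot r>0$. Every positive root of $\Phi_k$
satisfies $r_{k+1}\cdot r\le0$. This means that $r_{k+1}$ is the highest root of
its irreducible component of $\Phi_k$.

\begin{proposition}\label{prop:construct}
For $k=0,\dots,n$ there is a good real pair $(Z_k,Y_k)$, with $Z_k$ a twistor
space over $k\P^2$, and a marking of $\wt Y_k$, such that:
\begin{enumerate}
\item[(1)] $\Omega_+=(0,w,w)$;
\item[(2)] the bundle $F$ restricts to $F_k$, and $\Lambda\otimes\Q$ is spanned by
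$F_k,e_1,\dots,e_k$;
\item[(3)] the exceptional curves of $\wt Y_k\to Y_k$ have the classes $(0,r,0)$
and $(0,0,-r)$, where $r$ runs through the simple roots of $\Phi_k$;
\item[(4)] $\Pic\wt Y_k\cap\mathbb L^-$ is contained in $\Z h\oplus N\oplus N$.
\end{enumerate}
In particular, $Y_n$ is smooth.
\end{proposition}

We prove this in the next two subsections. We shall twice choose $\Omega_-$ on a
quadric $v^2=2w^2$ in the orthogonal complement of a rational subspace $W$ of
$\mathbb L^-\otimes\Q$. We call the choice \emph{general} if every integral vector
of $\mathbb L^-$ orthogonal to $\Omega_-$ lies in $W$. No open piece of the
quadric lies in a linear hyperplane, so general points are dense.

\subsection{The quartic}
Take $\Omega_+=(0,w,w)$. Choose $\Omega_-$ general among the vectors orthogonal to
$H$ and to all $(0,r,-r)$ with $r\in R$. If $(u,x,y)\in\mathbb L$ is orthogonal to
$\Omega$, then
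\[
u\in\Z h,\qquad x-y\in R,\qquad x\cdot w=y\cdot w=0\;.
\]
So its product with $H$ is divisible by $4$. If it is a root orthogonal to $H$,
then $u=0$ and $x^2+y^2=-2$. As $w^\perp$ is negative definite, one of $x$, $y$ is
zero and the other is a root of $R$.

The walls are locally finite. So for small $\eta>0$ the class
$\kappa=H+\eta(0,y_0,-y_0)$ lies in a chamber whose closure contains $H$. Let
$\wt Y$ be the K3 surface with period $\Omega$ and K\"ahler class $\kappa$. It has
a free real structure $\sigma$ inducing $\iota$, and $H$ is nef. There is no class
of degree $1$ or $2$ with respect to $H$. By Saint-Donat \cite{sd}, $|H|$ maps
$\wt Y$ birationally onto a quartic $Y\subset\P^3$ with rational double points,
contracting exactly the curves orthogonal to $H$.

As $\wl H=H$, the real structure extends to $\P^3$. We claim that it has no fixed
points there, so that it is the real structure of the twistor space of $S^4$.
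Otherwise a general real plane cuts out a smooth real curve $C$ of genus $3$
without real points. Choose $v\in U$ with $v\cdot h=1$, and let $A$ be a
$C^\infty$ Hermitian line bundle on $\wt Y$ with Chern class $(v,0,0)$. This class
is anti-invariant, so $\sigma$ lifts to an antilinear isometry $\tau$ of $A$.
Since $\wt Y$ is simply connected, we can write $\tau^2=\pm e^{i\theta}$ with
$\theta\circ\sigma=-\theta$. Replacing $\tau$ by $\tau\circ e^{-i\theta/2}$ we get
$\tau^2=\pm1$. On a curve of genus $g$ without real points, a line bundle with
$\tau^2=1$ has even degree, and one with $\tau^2=-1$ has degree congruent to $g-1$
modulo $2$ \cite[\S4]{bhh}. But $g=3$ and $\deg A|_C=1$. This proves the claim.

The pair $(\P^3,Y)$ has properties (1)--(4) for $k=0$.

\subsection{The induction step}
Let $k<n$, and write $(Z,Y)$ for $(Z_k,Y_k)$. By (3), the component of $\Phi_k$
which contains $r_{k+1}$ corresponds to a pair of singular points $z,\bar z$ of
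$Y$. Their fundamental cycles are $E_{k+1}$ and $\wl E_{k+1}$.

The twistor line through $z$ does not lie in $Y$. Otherwise its strict transform
would give a root in $\Pic\wt Y\cap\mathbb L^-$. By (4) the vectors in this group
have the form $(ah,x,-x)$, and their square $4a^2+2x^2$ is divisible by $4$.

We are therefore in the situation of Lemma \ref{lem:dt}, and we use its notation
for the nodal pair $(Z_0,Y_0)$. The space $\Lambda_0\otimes\Q$ is spanned by
$F_{k+1},e_1,\dots,e_{k+1}$, as these classes come from bundles of degree zero on
$\wh L$. The curves contracted by $\wt Y\to Y_0$ are those exceptional curves of
$\wt Y\to Y$ which are orthogonal to the two fundamental cycles. They are given by
the simple roots of $\Phi_{k+1}$.

Let $S$ be the set of real points of $D(\Lambda_0+R_0)$ at which
$\Omega_+=(0,w,w)$. On $S$ the vector $\Omega_-$ moves in the orthogonal
complement of $W=((\Lambda_0+R_0)\otimes\Q)\cap(\mathbb L^-\otimes\Q)$, and
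\[
\Omega\cdot E_{k+1}=\tfrac i2\,\Omega_-\cdot(E_{k+1}+\wl E_{k+1})\;.
\]
The class $E_{k+1}+\wl E_{k+1}$ is not in $W$. At the origin it is orthogonal to
$\Omega_-$, so it is not in the real span of $W$ and $\Omega_-$ either. Hence
$d(\Omega\cdot E_{k+1})$ does not vanish on the tangent space of $S$. By Lemma
\ref{lem:dt} neither does $dt$.

We can thus choose a general point of $S$ near the origin with $t>0$. Let
$(Z_{k+1},Y_{k+1})$ be the fibre over it, with the transported marking. By Theorem
\ref{thm:conifold}, $Z_{k+1}$ is a twistor space over $(k+1)\P^2$. The pair is
good by Lemma \ref{lem:good}, and it satisfies (1)--(3) by construction. Property
(4) holds because the point is general and $W$ lies in
$(\Z h\oplus N\oplus N)\otimes\Q$. This proves Proposition
\ref{prop:construct}.\qed

\subsection{The main theorem}
\begin{proof}[Proof of the theorem of the Introduction]
Part (a) follows from Propositions \ref{prop:nec} and \ref{prop:construct}, and
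the necessity in (b) from Proposition \ref{prop:nec}.

Let $Y$ be non-exceptional, with an $n$-frame and $n\ge5$; if $n=8$, assume that
$F$ is not divisible by $2$. Then $n\le9$, and $F$ is not divisible by $2$ in any
case. Choose a marking, and write $e_i=(0,r_i,r_i)$ and $\Omega_+=(0,w,w)$. We
apply Proposition \ref{prop:construct} to these $r_i$ and this $w$.

Both $F$ and $F_n$ have square $16-4n$ and the form $(2u,x,-x)$ with
$x\equiv\sum r_i$ modulo $2N$. By Lemma \ref{lem:transitive} we can change the
marking of $Y$ by an element of $\wt\Gamma$ so that $F=F_n$. This changes neither
the $e_i$ nor $\Omega_+$.

The surface $Y_n$ is smooth. By Proposition \ref{prop:versal} the universal
deformation of $(Z_n,Y_n)$ has as base the germ of the period domain given by
$\Omega\cdot F_n=\Omega\cdot e_i=0$. It has dimension $19-n$. Its real fibres are
good pairs, and they are twistor spaces over $n\P^2$, being small real
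deformations of one. The real points with $\Omega_+=(0,w,w)$ form a non-empty open
subset $S$ of the ten-dimensional quadric
\[
\{v\in\mathbb L^-\otimes\R\mid v\cdot F_n=0,\ v^2=2w^2\}\;.
\]
The vector $\Omega_-$ of $Y$ lies on the same quadric. As $F_n^2<0$ and $Y$ is not
exceptional, its $\Gamma$-orbit meets $S$ in a dense set, by Lemma
\ref{lem:dense}. Elements of $\Gamma$ commute with $\iota$ and fix $\Omega_+$, so
they only change the marking of $Y$. By Lemma \ref{lem:torelli}, the K3 surface
over each point of this dense set is isomorphic to $Y$ as a real surface. This
proves (b). Part (c) holds for the fibre over any such point, with the frame
induced from the twistor space, again by Proposition \ref{prop:versal}.
\end{proof}

\section{Other smooth surfaces and examples}

\begin{proposition}\label{prop:smooth}
Let $Y$ be a smooth connected real surface in a twistor space over $n\P^2$. If
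$n\ge6$, then $Y$ is a fundamental divisor or an anticanonical K3 surface. If
$n\ge10$, then it is a fundamental divisor.
\end{proposition}

\begin{proof}
Let $Y\in|mF|$. For $m=2$ the canonical bundle is trivial and
$H^1(\co_Y)=H^2(K_Z)=0$. So $Y$ is a K3 surface, and $n\le9$. Suppose that
$m\ge3$. From \eqref{numbers} we get
\[
K_Y^2=m(m-2)^2(8-2n),\qquad c_2(Y)=12m+m^2(m-2)(8-2n)\;.
\]
Hence $\chi(\co_Y)=m-\frac13(n-4)m(m-1)(m-2)<0$. By the classification of
surfaces, $Y$ is a geometrically ruled surface blown up $k\ge0$ times, where
\[
3k=2c_2(Y)-K_Y^2=2m\bigl(12-(n-4)(m^2-4)\bigr)\;.
\]
This leaves only $n=6$, $m=3$ and $k=4$, so that $b_2(Y)=6$. But by
\eqref{numbers} the seven classes $F,e_1,\dots,e_6$ have a non-degenerate
intersection matrix on $Y$.
\end{proof}

\begin{example}[The general member]\label{ex:general}
Let $6\le n\le9$, and take a very general real point of the universal deformation
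of $(Z_n,Y_n)$. Then $\Pic Y$ is the primitive closure of the span of $F_n$ and
the $e_i$, which is negative definite. Its elements have the form
$cF_n+\frac12(0,y,y)$ with $2c\in\Z$ and $y\in R$, and square
$c^2(16-4n)+\frac12y^2$. For $c=0$ the square is divisible by $4$, and for
$|c|\ge1$ it is at most $-4$. For $c=\pm\frac12$ it can be $-2$ only if $n=6$ and
$y=0$; but $F_6$ is not divisible by $2$. So $\Pic Y$ has no roots, and $Y$
contains no curves.

Any other irreducible surface in $Z$ would therefore be disjoint from $Y$. Its
class would be zero, as $\Pic Z$ injects in $\Pic Y$. This is impossible, because
every surface has positive degree on twistor lines. Thus $Y$ is the only surface
in $Z$. In particular $Z$ has algebraic dimension zero and no fundamental divisor.
\end{example}

\begin{example}[The extreme case]
For $n=9$ take $R=E_8\oplus A_1$. The quartic has two conjugate singular points of
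type $E_8$ and two conjugate nodes. Under successive blow-ups an $E_8$ point
changes as follows:
\[
E_8\to E_7\to D_6\to D_4+A_1\to4A_1\to3A_1\to2A_1\to A_1\to\emptyset\;.
\]
It accounts for eight summands $\P^2$, and the node for the ninth. The vector $w$
is determined up to a factor, so the submanifold in part (c) of the theorem is the
whole real base. Every non-exceptional K3 surface in this ten-dimensional family
of twistor spaces recurs on a dense set of parameters.
\end{example}

\end{document}
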